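\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=darkgray,citecolor=gray]{hyperref}
\usepackage{xcolor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}\renewcommand{\AA}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
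\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\fF}{\mathfrak F}\newcommand{\fu}{\mathfrak u}
\newcommand{\sW}{\mathsf W}\newcommand{\sX}{\mathsf X}
\newcommand{\St}{\mathsf{St}}\newcommand{\Sph}{\mathsf{Sph}}\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Fil}{\mathsf{Fil}}\newcommand{\Gr}{\mathsf{Gr}}\newcommand{\Sky}{\mathsf{Sky}}
\newcommand{\Mod}{\mathsf{Mod}}\newcommand{\Perf}{\mathsf{Perf}}\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Fun}{\mathsf{Fun}}\newcommand{\Map}{\mathsf{Map}}\newcommand{\End}{\mathsf{end}}
\newcommand{\Aut}{\mathsf{Aut}}\newcommand{\Pic}{\mathsf{Pic}}\newcommand{\Spec}{\mathsf{Spec}\,}
\newcommand{\id}{\mathsf{id}}\newcommand{\fib}{\mathsf{fib}}\newcommand{\cofib}{\mathsf{cofib}}
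\newcommand{\colim}{\mathsf{colim}}\renewcommand{\lim}{\mathsf{lim}}\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\PS}{\mathsf{Perv}^{(2)}}\newcommand{\IC}{\mathsf{IndCoh}^{(2)}}
\newcommand{\lin}[1]{\kk\langle #1\rangle}

\title{Symmetries of perverse schobers and 3d mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gammage, Hilburn and Mazel-Gee proved 3d mirror symmetry, as an equivalence between 2-categories of perverse schobers and of coherent sheaves of categories, for a subtorus of $(\CC^\times)^n$ acting on $\CC^n$. We prove it for every representation of every abelian reductive group, with integer coefficients, and then for every monomial representation of an arbitrary reductive group.

We also compute the whole automorphism group of the 2-category of perverse schobers on $\CC^n$ with its toric stratification. It is a central extension of the normalizer of a maximal torus in $Sp(n)$, and the extension class is the anomaly $w_4$ known from gauge theory. The automorphisms which fix the schobers supported at the origin form exactly the monomial group. So equivariant schobers have an intrinsic definition, and our mirror theorem covers every action of a reductive group which fixes the schobers at the origin.
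\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Three-dimensional mirror symmetry \cite{IS} pairs gauge theories whose Higgs and Coulomb branches are interchanged. After a topological twist, each theory should be controlled by its 2-category of boundary conditions. The duality should then become an equivalence between an A-type and a B-type 2-category. Teleman \cite{Tel14} described such equivalences for pure gauge theory.

The first equivalences with matter are due to Gammage, Hilburn and Mazel-Gee \cite{GHM}, who modelled the A-side by perverse schobers and the B-side by coherent sheaves of categories. Their gauge group is a subtorus of $(\CC^\times)^n$: it is connected, it is abelian, and it acts faithfully. The extension to hypertoric varieties in \cite{GH} has the same hypotheses. In this paper we remove all three, and we determine which groups can act on the A-side at all.

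The theorems are stated in \S\ref{ss:overview}. In \S\ref{ss:context} we explain their meaning in gauge theory, compare them with earlier work, and say what remains open.

\subsection{Mathematical overview}\label{ss:overview}

The coefficient ring $\kk$ is $\ZZ$ or a field. An adjunction $L:\cC_\Phi\rightleftarrows\cC_\Psi:R$ of stable categories is \bit{spherical} \cite{AL} when its twists
\[
T_\Phi:=\fib(\id\to RL),\qquad T_\Psi:=\cofib(LR\to\id)
\]
are invertible. Following \cite{KS,GHM}, we regard the 2-category $\Sph$ of spherical adjunctions as that of perverse schobers on $(\CC,0)$. We regard $\Sph_n:=\Sph^{\otimes n}$ as that of perverse schobers on $N=\CC^n$, stratified by coordinate subspaces.

The torus $D:=(\CC^\times)^n$ acts on $\Sph_n$ through the twists, and this extends to an action of the monomial group $D\rtimes S_n$ (\S\ref{ss:monomial}). So a \bit{monomial representation} $G\to D\rtimes S_n$ determines a 2-category
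\[
\PS(N/G):=\Sph_n^{hG}.
\]
Every representation of an abelian reductive group is monomial. In the abelian case it is convenient to use a class of stacks which is closed under duality.

\begin{definition}\label{def:toric}
Let $a:\ZZ^q\to\ZZ^{n+r}$ be any integer matrix. The associated \bit{affine toric stack} and its \bit{Gale dual} are
\[
Y:=\big(\CC^n\times(\CC^\times)^r\big)/(\CC^\times)^q,\qquad
Y^\vee:=\big(\AA^n\times\Gm^q\big)/\Gm^{n+r}.
\]
In $Y$ the torus acts with weights $a$. In $Y^\vee$, which is defined over $\kk$, it acts on $\AA^n$ through its first $n$ coordinates and on $\Gm^q$ through the transpose of $a$.

The closed stratum $B=(\CC^\times)^r/(\CC^\times)^q$ of $Y$ carries $n$ normal line bundles, and so maps to $BD$. We set $\PS(Y):=\lim_B\Sph_n$, the limit over its homotopy type. For $I\subseteq[n]$ let $X_I\subseteq Y^\vee$ be the locus $\{x_i=0 \text{ for } i\in I\}$, and let $X=\bigsqcup_IX_I$. As in \cite{GHM}, we set
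\[
\IC(Y^\vee):=\Mod_{\Coh(X\times_{Y^\vee}X)}(\St),
\]
where the monoidal structure is convolution.
\end{definition}

If $G$ is abelian, embed it in a torus $T$ and extend its weights to $T$. Then $N/G=(N\times T/G)/T$ is an affine toric stack with closed stratum $BG$, so the two definitions of $\PS$ agree.

\begin{mainthm}[Theorem \ref{thm:toric}]\label{A}
For every affine toric stack $Y$ there is an equivalence $\PS(Y)\simeq\IC(Y^\vee)$. In particular, 3d mirror symmetry holds over $\ZZ$ for every representation of every abelian reductive group.
\end{mainthm}

The case in which $r=0$ and $a$ is a split injection is \cite[Theorem G]{GHM}. The case $n=0$ contains the two Fourier transforms of \cite{Tel14}. In the simplest new example, $\CC/\mu_m$ is exchanged with the quotient of a line by $\Gm$ acting with weight $m$.

For a reductive group $G$, put $\Gamma:=\pi_0G$ and $J:=\Spec H_*(\Omega G^0;\kk)$, regarded as a derived scheme. When $G^0$ is a torus, $J$ is the dual torus. The weights of a monomial representation give an action of $D^\vee=\Gm^n$ on $J$.

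\begin{mainthm}[Theorem \ref{thm:reductive}]\label{B}
Let $N$ be a monomial representation of a reductive group $G$. If $G^0$ is not a torus, assume that $\kk$ is a field of characteristic zero. Then there is an equivalence
\[
\PS(N/G)\simeq\IC_\tau\Big(\big((\AA^n\times J)/D^\vee\big)\big/\Gamma\Big),
\]
where the twist $\tau$ is an explicit $\Gm$-2-gerbe (Definition \ref{def:twisted}).
\end{mainthm}

These theorems raise two questions. The first is whether the action used to define the A-side is the correct one, since in \cite{GHM} it is imported from the B-side. The second is whether larger groups can act. We answer both by computing all the symmetries of $\Sph_n$.

Let $\cN_n\subset Sp(n)$ be the normalizer of the maximal torus. It is the stabilizer of the union of the coordinate Lagrangians in $\CC^{2n}=\mathrm T^*N$. Let $\Sky\simeq\St$ be the sub-2-category of $\Sph_n$ of \bit{skyscrapers}, the schobers supported at the origin. Let $\Pic(\kk)$ be the space of invertible complexes, so that $\pi_0\Pic(\kk)=\ZZ$ and $\pi_1\Pic(\kk)=\kk^\times$.

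\begin{mainthm}[Proposition \ref{prop:monomial}, Theorems \ref{thm:anomaly} and \ref{thm:all}]\label{C}
Let $\kk=\CC$.
\begin{enumerate}[(1)]
\item There is a fiber sequence
\[
B\Aut(\Sph_n)\longrightarrow B\cN_n\xrightarrow{\ \alpha\ }B^3\Pic(\kk),
\]
and $\alpha$ is the image of the class $w_4\in H^4(B\cN_n;\{\pm1\})$ of the representation $\CC^{2n}$.
\item The group of autoequivalences of $\Sph_n$ equipped with a trivialization on $\Sky$ is homotopy equivalent to $D\rtimes S_n$.
\end{enumerate}
Over $\ZZ$ or any field, the same holds for the union of the components of $\Aut(\Sph_n)$ generated by Fourier transforms and permutations.
\end{mainthm}

Part (2) characterizes the action of the monomial group with no reference to the mirror. It also shows that the range of Theorem \ref{B} is optimal in the following sense: every action of a reductive group on $\Sph_n$ which is trivialized on the skyscrapers comes from a monomial representation (Corollary \ref{cor:actions}).

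\subsection{Gauge theories and anomalies}\label{ss:context}

A 3d $\cN=4$ gauge theory is specified by a compact group $G$ and a quaternionic representation $V$. The representation need not have the form $\mathrm T^*N$. Coulomb branches in this generality were constructed in \cite{BDFRT,Tel22}, and Teleman identifies the obstruction to their construction as $w_4(V)$ modulo squares. Theorem \ref{C} recovers this obstruction from spherical functors alone. If $G$ preserves the union of the coordinate Lagrangians in $V$, then it acts on $\Sph_n$, lifting $V$, exactly when $w_4(V)$ is a square in the sense of Corollary \ref{cor:actions}. In that case $\Sph_n^{hG}$ is an A-type 2-category for matter that may have no invariant polarization (Example \ref{ex:quaternionic}).

Our starting point is the description of $\Sph$ in \cite[Theorem B]{GHM}. The stable 2-category which corepresents spherical adjunctions, and its Fourier transform, were constructed by Abell\'an and G\"odicke \cite{AG}, who also report unpublished work of Hilburn on the subject. We claim no novelty for \S\ref{ss:free}. The passage from invariants to de-equivariantization in \S\ref{sec:mirror} follows the strategy of \cite{GHM}, and the space $J$ comes from \cite{Tel14}. Gale duality with torsion goes back to \cite{BCS}. General coefficients for subtori are asserted in \cite[Remark 0.11]{GH}. The geometric identification in \cite{GHM} uses \cite{BZNP}, which assumes characteristic zero (compare \cite[\S1.4]{GLO}), so we replace it by a direct calculation. Heine \cite{Hei} has constructed a circle action on spherical complexes by paracyclic methods; we do not compare it with ours.

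Two things are not done here. We give no mirror for the actions in Theorem \ref{C} which admit no trivialization on $\Sky$. For those which involve the Fourier transform, we know no independent definition of the B-side. We also say nothing about general nonabelian matter, such as $GL_n$ acting on $\CC^n$. Theorem \ref{C} shows that it cannot be reached by taking invariants in $\Sph_n$.

\subsection{Notation and conventions}

All categories are $\infty$-categories. We write $\St$ for the 2-category of small, idempotent-complete, $\kk$-linear stable categories. A \bit{stable 2-category} is a category enriched in $\St$, and a \bit{presentable 2-category} is an $\St$-module in $\mathsf{Pr}^L$. Functors between these are understood to be $\St$-linear. Objects \bit{generate} a stable category if they lie in no proper thick subcategory.

We write $\lin{-}:\mathsf{Cat}\to\St$ for the free functor, which is a symmetric monoidal left adjoint, and $\kk[\Pi]$ for an ordinary group algebra. For a space $H$ we put $\St[H]:=\colim_H\St$. Topological groups act through their homotopy types. We put $\Lambda:=\ZZ^n$, so that $D=B\Lambda$. The outside results that we use are stated in Appendix \ref{app} and cited as (A1)--(A7).

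\section{The free spherical cube}

In this section we describe the stable 2-category $\sW_n$ whose representations are the objects of $\Sph_n$, and we find its invertible 1-morphisms.

\subsection{The free spherical adjunction}\label{ss:free}

Let $\Fil:=\lin{(\ZZ,\leq)}$ be the symmetric monoidal category of finite filtered modules. It is generated by the powers of an invertible object $t$, the image of $-1$, which comes with a map $x:t\to1$. The cofiber $E$ of $x$ is a commutative algebra, and its perfect modules form the category $\Gr$ of finite graded modules \cite[\S\S3.1--3.2]{Rot}. The \bit{weight $m$ part} of an $E$-module is the complex of maps into it from $t^m$.

\begin{definition}
Let $\sW$ be the full sub-2-category of $\Mod_\Fil(\St)$ on $\Phi:=\Fil$ and $\Psi:=\Gr$. Let $L:\Phi\rightleftarrows\Psi:R$ be extension and restriction of scalars along $1\to E$. In each of the four hom-categories, $u$ denotes whichever of $\id_\Phi,L,R,\id_\Psi$ lies in it.
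\end{definition}

\begin{lemma}\label{lem:homs}
The twists of $L\dashv R$ are $T_\Phi\simeq t\cdot\id_\Phi$ and $T_\Psi\simeq\Sigma^2t\cdot\id_\Psi$. Each hom-category of $\sW$ is generated by the objects $t^mu$, and $\hom(u,t^mu)$ vanishes except in the following cases.
\begin{enumerate}[(1)]
\item For $u=\id_\Phi$ and $m\leq0$, it is free on $x^{-m}$.
\item For $u=L$ or $R$ and $m=0$, it is free on the identity.
\item For $u=\id_\Psi$ and $m\geq0$, it is free on $y^m$, where $y:\id_\Psi\to T_\Psi$ is the canonical map.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sW(\Phi,\Phi)=\Fil$ and $\sW(\Phi,\Psi)=\Gr$. The category $\sW(\Psi,\Phi)$ consists of the $E$-modules whose underlying filtered module is finite, so it is also $\Gr$. This proves everything except the claims about $\sW(\Psi,\Psi)$.

That category consists of the $E$-bimodules with finitely many nonzero weights, each perfect. The algebra $E\otimes E$ is $\kk$ in weight $0$, is $\Sigma\kk$ in weight $1$, and vanishes in other weights. So such a bimodule has a finite filtration by weights, and a bimodule concentrated in weight $m$ has the form $K\otimes t^m\id_\Psi$ with $K\in\Perf(\kk)$. This proves generation. It also shows that $T:=T_\Psi=\cofib(E\otimes E\to E)$ is $\Sigma^2t\cdot\id_\Psi$.

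Consider the cofiber sequences $T^aLR\to T^a\to T^{a+1}$. By adjunction $\hom(T^aLR,\id)\simeq\hom(T^aL,L)$, which is $\kk$ for $a=0$ and vanishes otherwise. So $\hom(T^{a+1},\id)\to\hom(T^a,\id)$ is an equivalence for $a\neq0$. In the category of all bimodules $\colim_aT^a=0$, because $T^a$ is concentrated in weight $a$. Hence $\hom(T^a,\id)=0$ for $a>0$. It follows that $\hom(\id,\id)=\kk$, and then that $\hom(T^{-m},\id)$ is free on $y^m$ for all $m\geq0$.
\end{proof}

\begin{proposition}[{\cite[Theorem B]{GHM}, \cite[Theorems B and C]{AG}}]\label{prop:free}
For every stable 2-category $\sX$, evaluation at $L$ identifies $\Map(\sW,\sX)$ with the union of the components of $\Map([1],\sX)$ consisting of spherical left adjoints. Moreover $\Sph\simeq\Fun(\sW,\St)$.
\end{proposition}

\begin{proof}
Let $\lin\Adj$ be obtained from the free adjunction (A3) by applying $\lin-$ to hom-categories, and let $\theta:\lin\Adj\to\sW$ classify $L\dashv R$. We first show that $\theta$ is fully faithful on each hom-category. It is enough to check this on alternating words in $L$ and $R$.

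Let $\Fil^+\subset\Fil$ be generated by the $t^m$ with $m\geq0$. On endomorphisms of $\Phi$, (A4) identifies $\theta$ with an exact monoidal functor $\Fil^+\to\Fil$ which carries $x$ to $x$. This is fully faithful by Lemma \ref{lem:homs}(1). The equivalences $\hom(La,b)\simeq\hom(a,Rb)$ and $\hom(aR,c)\simeq\hom(a,cL)$ reduce all other pairs of words to this case, except the pairs $(\id_\Psi,(LR)^m)$. For those, the mapping space in $\Adj$ is a point if $m=0$ and is empty otherwise. In $\sW$ we have $\hom(\id_\Psi,\id_\Psi)=\kk$. For $m>0$ the object $(LR)^m$ is generated by the $T_\Psi^bLR=\fib(T_\Psi^b\to T_\Psi^{b+1})$ with $b\geq0$, and these receive no maps from $\id_\Psi$ by Lemma \ref{lem:homs}(3).

Let $\cA^+\subset\cA$ be the matrix algebras (A1) of $\lin\Adj$ and $\sW$. By the formulas for the twists, $\cA^+$ is generated by the $t^mu$ with $m\geq0$. So it is a $\Fil^+$-subalgebra, and $\cA=\bigcup_mt^{-m}\cA^+$. For any $\Fil^+$-module $\cC$ we have
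\[
\Fil\otimes_{\Fil^+}\cC\simeq\colim\big(\cC\xrightarrow{t}\cC\xrightarrow{t}\cdots\big).
\]
Thus $\Fil$ is an idempotent $\Fil^+$-algebra and $\cA\simeq\Fil\otimes_{\Fil^+}\cA^+$. In a presentable 2-category, the $\cA$-modules therefore form the full sub-2-category of those $\cA^+$-modules on which $t$ acts invertibly. These are the spherical adjunctions. For general $\sX$, apply this to the 2-category of presheaves on $\sX$, and conclude by (A3).
\end{proof}

\subsection{Cubes and lines}

\begin{notation}
Put $\sW_n:=\sW^{\otimes n}$ and $\Fil_n:=\Fil^{\otimes n}$. We label an object of $\sW_n$ by the set $I\subseteq[n]$ of factors equal to $\Psi$, and we write $u_{IJ}:I\to J$ for the tensor product of the morphisms $u$. The $u_{IJ}$ with $I\subseteq J$ form a cube $c:[1]^n\to\sW_n$. The matrix algebra $\cA_n=\cA^{\otimes n}$ is a $\Fil_n$-algebra, and
\[
\Sph_n\simeq\Fun(\sW_n,\St)\simeq\Mod_{\cA_n}(\St).
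\]
We write $h^I:=\sW_n(I,-)\in\Sph_n$. Finally, put $P:=\Pic(\kk)\times\Lambda$. It maps to $\Pic(\Fil_n)$, as an $\EE_\infty$-group, by $(K,\lambda)\mapsto K\otimes t^\lambda$.
\end{notation}

\begin{observation}\label{obs:epi}
By Proposition \ref{prop:free}, $\lin{[1]}\to\sW$ is an epimorphism of stable 2-categories. The tensor product preserves colimits in each variable, and hence epimorphisms. So restriction along $c$ identifies $\Map(\sW_n,\sX)$ with a union of components of $\Map([1]^n,\sX)$.
\end{observation}

\begin{observation}\label{obs:weights}
By Lemma \ref{lem:homs}, the category $\sW_n(I,J)$ is generated by the $t^\lambda u_{IJ}$, and
\begin{equation}\label{eq:homs}
\bigoplus_{\lambda\in\Lambda}H^*\hom(u_{IJ},t^\lambda u_{IJ})=\kk[\,x_i\ (i\notin I\cup J),\ y_i\ (i\in I\cap J)\,].
\end{equation}
Here $x_i$ has weight $-e_i$ and degree $0$, while $y_i$ has weight $e_i$ and degree $2$. Choose an injective homomorphism $\ell:\Lambda\to\mathbb R$ which is positive on the weights of these variables. Then $\hom(t^\lambda u_{IJ},t^\mu u_{IJ})=0$ whenever $\ell(\lambda)>\ell(\mu)$. So every $v\in\sW_n(I,J)$ has a finite filtration with subquotients $K_\lambda\otimes t^\lambda u_{IJ}$, one for each $\lambda$, where $K_\lambda\in\Perf(\kk)$.
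\end{observation}

\begin{definition}
A \bit{line} of weight $\lambda$ in $\sW_n(I,J)$ is an object equivalent to $K\otimes t^\lambda u_{IJ}$ for some $K\in\Pic(\kk)$.
\end{definition}

By \eqref{eq:homs}, acting on $u_{IJ}$ identifies $P$ with the groupoid of lines in $\sW_n(I,J)$.

\begin{lemma}\label{lem:invertible}
The objects $I$ of $\sW_n$ are pairwise inequivalent, and the invertible endomorphisms of $I$ are exactly the lines.
\end{lemma}

\begin{proof}
The set of $\lambda$ with $\hom(\id_I,t^\lambda\id_I)\neq0$ is an orthant which determines $I$. It is invariant under equivalences, since $t^\lambda$ is central.

Let $v$ be an invertible endomorphism of $I$. Composition with $v$ is a $\Gr^{\otimes n}$-linear automorphism of $\sW_n([n]\setminus I,I)\simeq\Gr^{\otimes n}$, so it is multiplication by an invertible graded module. There are no maps between different weights in $\Gr^{\otimes n}$, so this module is $\bigoplus_\lambda K_\lambda\otimes t^\lambda$. Hence exactly one $K_\lambda$ is nonzero, and it is invertible. The converse is clear.
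\end{proof}

\section{Symmetries}\label{sec:sym}

We now prove Theorem \ref{C}. By (A1), $\Aut(\sW_n)$ is the union of those components of $\Aut(\Sph_n)$ which permute the $h^I$. We first study this group through the universal property of $\sW_n$. In \S\ref{ss:all} we show that over $\CC$ there are no other components.

\subsection{Rigidity}

Since $\Sph_n$ is a module over $\Mod_{\Fil_n}(\St)$, the group $BP=B\Pic(\kk)\times D$ acts on it. This group is connected, so it also acts on $\sW_n$. A loop $g\in P$ acts at the object $I$ by the line $g\cdot\id_I$. We call $B\Pic(\kk)$ the group of \bit{scalars}.

\begin{proposition}\label{prop:rigid}
The homomorphism $BP\to\Aut(\Sph_n)$ is an equivalence onto the identity component. An endofunctor of $\sW_n$ lies in this component if and only if it fixes each object up to equivalence and carries $u_{IJ}$ to a line for all $I\subseteq J$.
\end{proposition}

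\begin{proof}
Acting on the cube $c$ gives a functor from $[1]^n\times BP$ to the underlying 1-category of $\sW_n$. It is an equivalence on spaces of objects, by Lemma \ref{lem:invertible}. On mapping spaces it is the inclusion of the lines if $I\subseteq J$, and of the empty set otherwise. So it is the inclusion of a subcategory.

It follows that $\Map([1]^n,[1]^n\times BP)$ is a union of components of $\Map([1]^n,\sW_n)$. The part lying over the identity of $[1]^n$ consists of the cubes of lines. This part is $\Map([1]^n,BP)\simeq BP$, because $[1]^n$ is weakly contractible. So the orbit map of $c$ is an equivalence from $BP$ onto the space of cubes of lines, and this space is the component of $c$. Now apply Observation \ref{obs:epi}.
\end{proof}

\subsection{The Fourier transform and the monomial group}\label{ss:monomial}

Put $s:=\Sigma t$. The next calculation is a form of \cite[Corollary 2.5.16]{DKSS}.

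\begin{lemma}
In $\sW$, the morphism $R$ has right adjoint $s^{-1}L$. This adjunction is spherical, with twists $\Sigma^{-2}t^{-1}$ on $\Psi$ and $t^{-1}$ on $\Phi$.
\end{lemma}

\begin{proof}
The right adjoint is the internal hom out of $E$. Its value on the unit is the dual $E^*=\fib(1\to t^{-1})$, which is $\Sigma^{-1}\kk$ placed in weight $-1$. So the right adjoint is $s^{-1}L$, and the cofiber of the counit $E^*\to1$ is $t^{-1}$. The bimodule $s^{-1}LR$ is $\kk$ in weight $0$ and $\Sigma^{-1}\kk$ in weight $-1$. By a triangle identity, the unit $\id_\Psi\to s^{-1}LR$ is split injective in weight $0$, and so is an equivalence there. Its fiber is therefore $\Sigma^{-2}t^{-1}\id_\Psi$.
\end{proof}

By Proposition \ref{prop:free}, this adjunction is classified by a functor $\fF:\sW\to\sW$, the \bit{Fourier transform}. It exchanges $\Phi$ with $\Psi$ and satisfies
\begin{equation}\label{eq:fourier}
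\fF(L)=R,\qquad\fF(R)\simeq s^{-1}L,\qquad\fF(s\cdot\id_\Phi)\simeq s^{-1}\id_\Psi.
\end{equation}
Since $\fF^2(L)$ is a line, Proposition \ref{prop:rigid} gives $\fF^2\simeq\id$. So $\fF$ is an automorphism. Conjugation by it acts on $\pi_0P$ by fixing $\Sigma$ and inverting $s$.

\begin{definition}
Let $\cG_n\subseteq\Aut(\Sph_n)$ be the union of the components generated by the permutations of the factors and the Fourier transforms $\fF_i$ in each factor.
\end{definition}

The signed permutation group $\{\pm1\}\wr S_n$ surjects onto $\pi_0\cG_n$, and it acts faithfully on the quotient $\Lambda$ of $\pi_1\cG_n$. So $\pi_0\cG_n=\{\pm1\}\wr S_n$.

The action of $\CC^\times=B\ZZ\subset BP$ on $\Sph$ induces an action of $D\rtimes S_n$ on $\Sph^{\otimes n}$. This is the action used in the introduction. The skyscrapers $\Sky\subset\Sph_n$ are the cubes which vanish away from the vertex $\emptyset$.

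\begin{proposition}\label{prop:monomial}
The action of $D\rtimes S_n$ is canonically trivialized on $\Sky$. This identifies $D\rtimes S_n$ with the group of elements of $\cG_n$ equipped with a trivialization on $\Sky$.
\end{proposition}

\begin{proof}
Take $n=1$. The central morphism $x$ has cofiber $RL$ at $\Phi$, and it is zero at $\Psi$ by Lemma \ref{lem:homs}(3). So $\Sky$ consists of the objects on which $x$ is invertible. The action of $\Mod_\Fil(\St)$ on $\Sky$ therefore factors through the localization $\Fil\to\Fil[x^{-1}]=\Perf(\kk)$. This localization is obtained by applying $\lin-$ to $\ZZ\to\mathrm{pt}$, so it trivializes $\ZZ\to\Pic(\Fil)$ as an $\EE_\infty$-map. Taking tensor powers gives the trivialization for all $n$.

An element of $\cG_n$ preserves $\Sky$ exactly when it fixes the vertex $\emptyset$, that is, when its component lies in $S_n$. Restriction to $\Sky\simeq\St$ maps this subgroup to the identity component $B\Pic(\kk)$ of $\Aut(\St)$, and it is a retraction onto the scalars. By Proposition \ref{prop:rigid}, the fiber of this restriction has $\pi_0=S_n$, $\pi_1=\Lambda$ and no higher homotopy. The map from $D\rtimes S_n$ to the fiber is an isomorphism on these groups.
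\end{proof}

\begin{remark}
Over $\CC$, an action of $D$ on $\Sph_n$ is determined up to equivalence by its monodromy $\Lambda\to\pi_0P$. This follows from Proposition \ref{prop:rigid}, since $H^3(BD;\CC^\times)=0$. So our action agrees with that of \cite{GHM}, up to the orientation of the circle.
\end{remark}

\subsection{The anomaly}

Let $\cM$ be the space of presentable 2-categories, an $\EE_\infty$-monoid under tensor product. The universal cover of the component of its unit is the $\EE_\infty$-group $\cP:=B^2\Pic(\kk)$. The quotient $\cM/\cP$ is an $\EE_\infty$-monoid, with an $\EE_\infty$-map to $B\cP$ whose fiber is $\cM$.

Since $\cP$ is simply connected, $\cM$ and $\cM/\cP$ have the same components and fundamental groups. Let $Q_n$ be the covering space of the component of $\Sph_n$ in $\cM/\cP$ with fundamental group $\pi_0\cG_n$. We obtain a fiber sequence
\[
B\cG_n\longrightarrow Q_n\xrightarrow{\ \alpha_n\ }B^3\Pic(\kk).
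\]
By Proposition \ref{prop:rigid}, $\pi_2Q_n=\Lambda$ and the higher homotopy groups of $Q_n$ vanish.

\begin{theorem}\label{thm:anomaly}
There is an equivalence $Q_n\simeq B\cN_n$. Under it, $\alpha_n$ is the image of the class $w_4=c_2\bmod 2$ of $\CC^{2n}$ under the map $K(\{\pm1\},4)\to K(\kk^\times,4)\to B^3\Pic(\kk)$.
\end{theorem}

\begin{proof}
Extension of scalars from $\ZZ$ to $\kk$ induces an equivalence on $Q_n$, as one sees on homotopy groups, and it is compatible with $\alpha_n$. So we may take $\kk=\ZZ$. We begin with $n=1$.

The 2-group $\Omega Q_1$ has $\pi_0=\ZZ/2$, acting by $-1$ on $\pi_1=\ZZ$. Such 2-groups are classified by $H^3(\ZZ/2;\ZZ^-)\cong\ZZ/2$. The group $\cN_1$ represents the nonzero class, because it is a nonsplit extension of $\ZZ/2$ by $U(1)$.

Suppose that $\Omega Q_1$ represented the zero class. Then there would be an equivalence $\gamma:\id\to\fF^2$ for which $\fF\gamma$ and $\gamma\fF$ agree modulo scalars. The components $\gamma_\Phi$ and $\gamma_\Psi$ are lines. Let $m$ be the weight of $\gamma_\Phi$. Naturality and \eqref{eq:fourier} give $\gamma_\Psi L\simeq s^{-1}L\gamma_\Phi$, so $\gamma_\Psi$ has weight $m-1$. At the object $\Phi$, the component of $\fF\gamma$ is $\fF(\gamma_\Phi)$, of weight $-m$. The component of $\gamma\fF$ is $\gamma_\Psi$, of weight $m-1$. These weights cannot be equal, so $Q_1\simeq B\cN_1$.

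The Serre spectral sequence of $\mathbb{RP}^2\to B\cN_1\to BSp(1)$ shows that $H^3(B\cN_1;\ZZ)=0$ and that $H^4(B\cN_1;\ZZ/2)$ is generated by $w_4$. Hence $\alpha_1$ is either zero or the image of $w_4$.

If $\alpha_1$ were zero, then $B\cG_1\to Q_1$ would have a section. On $\pi_2$, the section would send a generator to a class $g=\Sigma^jt\in\pi_0P$ which is inverted by $\fF$. By \eqref{eq:fourier} this forces $g=\Sigma t$. Since $\pi_3Q_1=0$, the composite of $g$ with the Hopf map would vanish in $\pi_3B\cG_1=\pi_3B^2P=\{\pm1\}$. But this composite is the self-braiding of $\Sigma\ZZ\in\Pic(\ZZ)$, which is $-1$. So $\alpha_1$ is the image of $w_4$.

For general $n$, the tensor power gives a map $B\cN_n=(Q_1^n)_{hS_n}\to Q_n$, which is an isomorphism on homotopy groups. As $\cM/\cP\to B\cP$ is an $\EE_\infty$-map, $\alpha_n$ is the composite
\[
(Q_1^n)_{hS_n}\xrightarrow{\ \alpha_1^n\ }\big((B\cP)^n\big)_{hS_n}\xrightarrow{\ +\ }B\cP.
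\]
The map $c_2:BSp\to K(\ZZ,4)$ is a Postnikov truncation, so it is an infinite loop map for direct sum. The map $K(\ZZ,4)\to K(\{\pm1\},4)\to B\cP$ is also an infinite loop map. So $\alpha_n$ is the image of $c_2$ of the direct sum of the $n$ copies of $\CC^2$.
\end{proof}

\subsection{All autoequivalences}\label{ss:all}

In this subsection $\kk$ is algebraically closed of characteristic zero.

\begin{lemma}\label{lem:brauer}
Every invertible $\Fil_n$-module $\cC$ in $\St$ is equivalent to $\Fil_n$.
\end{lemma}

\begin{proof}
By the Rees construction, $\Fil_n=\Perf(Y_0)$ with $Y_0=\AA^n/\Gm^n$. The $\QCoh(Y_0)$-module $\Ind(\cC)$ is invertible, so tensoring with it preserves limits. It is therefore recovered from its pullbacks to the \v Cech nerve $\AA^n\times(\Gm^n)^\bullet$. By (A6), it is trivial provided that $H^1(Y_0;\ZZ)$ and $H^2(Y_0;\Gm)$ vanish.

We use the spectral sequence of this cover. The first group vanishes because $H^1(\AA^n;\ZZ)=0$ and the terms of the nerve are connected. For the second, the Brauer group of $\AA^n$ and the Picard group of $\AA^n\times\Gm^n$ vanish. The remaining row is the cosimplicial group of units $\kk^\times\times(\ZZ^n)^\bullet$, which has cohomology only in degrees $0$ and $1$.
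\end{proof}

\begin{theorem}\label{thm:all}
We have $\Aut(\Sph_n)=\cG_n$.
\end{theorem}

\begin{proof}
Let $\Theta$ be an autoequivalence. It acts by conjugation on the center $Z:=\End(\id_{\Sph_n})$. By Proposition \ref{prop:rigid}, the classes of invertible objects of $Z$ form the lattice $\pi_0P=\ZZ\oplus\Lambda$.

Put $a_i:=t_i$ and $b_i:=\Sigma^{-2}t_i^{-1}$. In $Z$ we have the morphism $x_i:a_i\to1$ and its conjugate $y_i:b_i\to1$ under $\fF_i$. At a vertex $I\ni i$, the morphism $y_i$ generates $\hom(b_i\id_I,\id_I)$. So up to a unit and a twist it is the morphism $\id\to\cofib(L_iR_i\to\id)$ of Lemma \ref{lem:homs}.

\emph{Step 1: we may assume that $\Theta$ acts trivially on $\pi_0P$.}
Let $\Xi\subset\pi_0P$ be the set of $g$ for which some morphism $g\to1$ in $Z$ becomes invertible on some nonzero object of $\Sph_n$. This set is preserved by $\Theta$. We claim that
\[
\Xi=\bigcup_I\ \big(\text{the monoid generated by }a_i\ (i\notin I)\text{ and }b_i\ (i\in I)\big).
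\]
If $g\to1$ is invertible on an object which is nonzero at $I$, then its component at $I$ is nonzero. By \eqref{eq:homs}, $g$ then lies in the $I$-th monoid. Conversely, the $x_i$ with $i\notin I$ and the $y_i$ with $i\in I$ are invertible on any cube concentrated at $I$.

The homomorphism $\pi_0P\to\ZZ$ with $t_i\mapsto1$ and $\Sigma\mapsto-1$ takes the value $1$ on every $a_i$ and $b_i$. So the $a_i$ and $b_i$ are exactly the nontrivial elements of $\Xi$ which are not products of two nontrivial elements of $\Xi$. Thus $\Theta$ permutes them. It also fixes $\Sigma$, so it preserves the pairs $\{a_i,b_i\}$, which are characterized by $a_ib_i=\Sigma^{-2}$. After composing with an element of $\cG_n$, we may assume that it fixes each of them.

\emph{Step 2: $\Theta(h^\emptyset)$ is induced from its vertex $\emptyset$.}
Put $h:=\Theta(h^\emptyset)$ and $\cC:=h(\emptyset)$. By Step 1, the equivalence $\End(h)\simeq\End(h^\emptyset)=\Fil_n$ carries the action of each $g\in\pi_0P$ to $g$. Since $\hom_{\Fil_n}(b_i,1)=0$, each $y_i$ acts by zero on $h$. So for $i\in I$, every object of $h(I)$ is a retract of its image under $L_iR_i$. By induction, $h(I)$ is generated by $u_{\emptyset I}(\cC)$.

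Evaluation at $\emptyset$ has a fully faithful left adjoint $j:\Mod_{\Fil_n}(\St)\to\Sph_n$, given by $j(\cC)(I)=\sW_n(\emptyset,I)\otimes_{\Fil_n}\cC$. The counit $j(\cC)\to h$ is an equivalence at $\emptyset$. At the vertex $I$, both sides are generated by the image of $u_{\emptyset I}$. In both, $\hom(u_{\emptyset I}c,u_{\emptyset I}c')\simeq\hom_\cC(c,u_{I\emptyset}u_{\emptyset I}c')$. Hence $h\simeq j(\cC)$.

\emph{Step 3: $\Theta(h^I)\simeq h^I$ for all $I$.}
The image of $j$ is the closure of $h^\emptyset$ under colimits and tensors. By Step 2, it is preserved by $\Theta$ and by $\Theta^{-1}$. So $\Theta$ restricts to an $\St$-linear autoequivalence of $\Mod_{\Fil_n}(\St)$ which takes $\Fil_n$ to $\cC$. In particular $\Fun_{\Fil_n}(\cC,-)$ is conservative and preserves colimits and tensors.

Put $\cC^*:=\Fun_{\Fil_n}(\cC,\Fil_n)$. The natural map $\cC^*\otimes_{\Fil_n}(-)\to\Fun_{\Fil_n}(\cC,-)$ is an equivalence on $\Fil_n$, and hence everywhere. Now consider the unit map
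\[
\Fil_n\longrightarrow\cC^*\otimes_{\Fil_n}\cC\simeq\End_{\Fil_n}(\cC)\simeq\End(h)\simeq\Fil_n.
\]
It is monoidal, it fixes each $t^\lambda$, and it multiplies each $x_i$ by a scalar. By conservativity there is a nonzero $\Fil_n$-linear functor from $\cC$ to $\Fil_n[x_1^{-1},\dots,x_n^{-1}]$. So $x_i$ does not act by zero on $\cC$, and the scalars are nonzero. By \eqref{eq:homs} the unit map is an equivalence, so $\cC$ is invertible.

Lemma \ref{lem:brauer} now gives $\Theta(h^\emptyset)\simeq h^\emptyset$. The conjugates of $\Theta$ by products of the $\fF_i$ also act trivially on $\pi_0P$. Applying the same argument to them gives the claim for every $I$.

\emph{Step 4: $\Theta$ lies in the identity component.}
By Step 3, $\Theta$ comes from an automorphism of $\sW_n$ which fixes the objects. By Step 1, it commutes with each $t^\lambda$. Let $v$ be the image of $u_{IJ}$. Then $\hom(v,t^\nu v)\simeq\hom(u_{IJ},t^\nu u_{IJ})$, and this vanishes if $\ell(\nu)<0$.

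Among the weights with $K_\lambda\neq0$ in the filtration of $v$ (Observation \ref{obs:weights}), let $\lambda_-$ and $\lambda_+$ have the least and the greatest value of $\ell$. For $\nu=\lambda_--\lambda_+$, only one pair of subquotients contributes to $\hom(v,t^\nu v)$. So this complex is $\hom_\kk(K_{\lambda_-},K_{\lambda_+})$, which is nonzero. Hence $\lambda_-=\lambda_+$, and $v\simeq K\otimes t^\lambda u_{IJ}$ with $\hom_\kk(K,K)=\kk$. Thus $v$ is a line, and Proposition \ref{prop:rigid} applies.
\end{proof}

\begin{corollary}\label{cor:actions}
Let $\kk=\CC$ and let $G$ be a compact Lie group, or its complexification.
\begin{enumerate}[(1)]
\item Every action of $G$ on $\Sph_n$ with a trivialization on $\Sky$ comes from a monomial representation.
\item Every action of the compact group $G$ on $\Sph_n$ lifts a homomorphism $G\to\cN_n$. A homomorphism, with underlying representation $V$, lifts to an action if and only if there is a class $b\in H^2(BG;\ZZ)$ for which $w_4(V)+b^2\in H^4(BG;\ZZ/2)$ vanishes in $H^4(BG;\CC^\times)$.
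\end{enumerate}
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:monomial} and Theorems \ref{thm:anomaly} and \ref{thm:all} with (A7). For the criterion, the kernel of $H^4(BG;\CC^\times)\to[BG,B^3\Pic(\CC)]$ is the image of $H^2(BG;\ZZ)$ under the $k$-invariant of $\Pic(\CC)$. By the Koszul sign rule, this $k$-invariant is $\mathrm{Sq}^2$ followed by $\{\pm1\}\to\CC^\times$.
\end{proof}

\begin{example}\label{ex:quaternionic}
Let $G=\cN_1$. The representation $\CC^2$ is anomalous: $w_4$ is nonzero in $H^4(BU(1);\CC^\times)$, while every class $b$ is torsion and restricts to zero on $BU(1)$. So rotation and the Fourier transform do not assemble into an action of $\cN_1$ on $\Sph$. On the other hand, $V=\mathrm{Sym}^3\CC^2$ has $c_2(V)=10\,c_2(\CC^2)$, so it lifts to an action on $\Sph_2$. This $V$ is a sum of two non-isomorphic irreducible quaternionic representations, so it has no invariant polarization.
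\end{example}

\section{Gauging and mirror symmetry}\label{sec:mirror}

We return to general $\kk$. We first express invariants as an extension of scalars, and then identify the result geometrically.

\subsection{Gauging}

\begin{lemma}\label{lem:gauge}
Let $B\to BD$ be a map whose fiber is the $D$-space $H$. Then
\[
\lim_B\Sph_n\simeq\Sph_n\otimes_{\St[D]}\St[H].
\]
If $H=BM$ for a map $\Lambda\to M$ of connective $\ZZ$-modules, this is the 2-category of modules over $\cA_n\otimes_{\lin\Lambda}\lin M$.
\end{lemma}

\begin{proof}
By (A2) we may replace the limit by a colimit. Spaces over $BD$ are equivalent to $D$-spaces. Both sides then preserve colimits in $H$, and they agree equivariantly on the free $D$-space $H=D$. This proves the first claim. The second follows from (A5) and (A1).
\end{proof}

\subsection{Toric stacks}

We allow slightly more generality than Definition \ref{def:toric}. Let $\Pi$ be a finitely generated abelian group such that $\kk[\Pi]$ is regular, and put $\Pi^\vee:=\Spec\kk[\Pi]$. Given $a:\Pi\to\Lambda\oplus\ZZ^r$, put
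\[
M:=\cofib(a),\qquad
Y_a^\vee:=(\AA^n/\Gm^n\times B\Gm^r)\times_{B\Pi^\vee}\mathrm{pt}=(\AA^n\times\Pi^\vee)/\Gm^{n+r}.
\]
Define $X=\bigsqcup_IX_I$ and $\IC(Y_a^\vee)$ as before.

\begin{proposition}\label{prop:spectral}
There is a monoidal equivalence
\[
\cA_n\otimes_{\lin\Lambda}\lin M\simeq\Coh(X\times_{Y_a^\vee}X).
\]
It is linear over $\lin M$, and it is natural for isomorphisms of the data, including permutations of $[n]$.
\end{proposition}

\begin{proof}
Since $\lin-$ preserves pushouts of commutative monoids, $\lin M=\lin{\Lambda\oplus\ZZ^r}\otimes_{\lin\Pi}\Perf(\kk)$. So for a $\lin\Lambda$-module $\cC$, the category $\cC_M:=\cC\otimes_{\lin\Lambda}\lin M$ is generated by the images of the objects of $\cC\otimes\lin{\ZZ^r}$, and
\begin{equation}\label{eq:orbit}
\hom_{\cC_M}(c,c')=\bigoplus_{\pi\in\Pi}\hom(c,t^{a(\pi)}c').
\end{equation}
We have $\lin\Pi=\Perf(B\Pi^\vee)$, and $\mathrm{pt}\to B\Pi^\vee$ is affine. Hence $(\Fil_n)_M\simeq\Perf(Y_a^\vee)$, and the $\Fil_n$-module $\Perf(\{x_i=0 \text{ for } i\in I\}/\Gm^n)$ underlying the object $I$ extends to $\Perf(X_I)$. Extension of scalars therefore gives a monoidal functor
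\begin{equation}\label{eq:compare}
(\cA_n)_M\longrightarrow\End_{\Perf(Y_a^\vee)}\Big(\bigoplus_I\Perf(X_I)\Big),
\end{equation}
with the stated linearity and naturality.

The maps $X_I\to Y_a^\vee$ are affine. So $\Perf(Y_a^\vee)$-linear functors $\Perf(X_I)\to\Perf(X_J)$ correspond to quasicoherent sheaves on $Z_{IJ}:=X_I\times_{Y_a^\vee}X_J$ whose pushforward to $X_J$ is perfect, and composition is convolution. Since $X_J$ is regular and $Z_{IJ}\to X_J$ is a closed immersion, these are exactly the coherent sheaves. Thus the target of \eqref{eq:compare} is $\Coh(X\times_{Y_a^\vee}X)$.

It remains to show that \eqref{eq:compare} is an equivalence on each entry. Explicitly,
\[
Z_{IJ}=\Spec\big(S[\epsilon_i\ (i\in I\cap J)]\big)/\Gm^{n+r},\qquad S:=\kk[\Pi][\,x_i\ (i\notin I\cup J)\,],
\]
where the $\epsilon_i$ are exterior generators of homological degree $1$. The object $u_{IJ}$ goes to $S$. Every coherent sheaf on $Z_{IJ}$ has a finite Postnikov filtration by finitely generated graded $S$-modules. These are generated by the twists of $S$, because $S$ is regular. So the images of the $t^\mu u_{IJ}$, for $\mu\in\ZZ^{n+r}$, generate.

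The Ext algebra of $S$ over $S[\epsilon_i]$ is the polynomial ring $S[y_i\ (i\in I\cap J)]$. Here $y_i$ is the boundary map of the cofiber sequence $\epsilon_iS\to S[\epsilon_i]\to S$. The morphisms between twists of $S$ are the weight spaces of this ring. By \eqref{eq:homs} and \eqref{eq:orbit}, the morphisms between the $t^\mu u_{IJ}$ have a basis indexed by the same monomials. The functor takes $x_i$ to $x_i$ and $\pi$ to $\pi$. It takes the counit $L_iR_i\to\id$ to $S[\epsilon_i]\to S$, and hence $y_i$ to $y_i$ up to a unit. So it is fully faithful on generators.
\end{proof}

\begin{theorem}\label{thm:toric}
For every affine toric stack $Y$ there is an equivalence $\PS(Y)\simeq\IC(Y^\vee)$.
\end{theorem}

\begin{proof}
Take $\Pi=\ZZ^q$. The fiber of the map from the closed stratum to $BD$ is $(\CC^\times)^{n+r}/(\CC^\times)^q$, whose homotopy type is $BM$. Apply Lemma \ref{lem:gauge} and Proposition \ref{prop:spectral}.
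\end{proof}

\begin{remark}
The equivalence carries the object corepresenting the vertex $I$ to the generator attached to $X_I$. It therefore passes to the subquotient determined by any two nested families of vertices. Subquotients of this kind are used in \cite{GH} to define the hypertoric 2-categories $\mathcal O$.
\end{remark}

\subsection{Reductive groups}

Let $G\to D\rtimes S_n$ be as in Theorem \ref{B}. Put $\Gamma:=\pi_0G$ and $\Pi:=\pi_1G$, let $a:\Pi\to\Lambda$ be the induced map, and put $M:=\cofib(a)$. These data are $\Gamma$-equivariant, so $\Gamma$ acts on $Y_a^\vee$, preserving $X$. Put
\[
\fu:=\bigoplus_{j\geq2}\Sigma^j\big(\pi_j(\Omega G)\otimes\QQ\big),\qquad U:=\Spec\mathrm{Sym}(\fu\otimes\kk).
\]
If $G^0$ is a torus then $U$ is a point. In all cases $J=\Pi^\vee\times U$, so that $(\AA^n\times J)/D^\vee=Y_a^\vee\times U$. Along $U$ the support condition is the zero section, that is, we put
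\[
\IC(Y_a^\vee\times U):=\IC(Y_a^\vee)\otimes\Mod_{\Perf(U)}(\St).
\]

Next we construct the twist. Let $B_2:=\tau_{\leq2}BG$. The representation induces a map $B_2\to B(D\rtimes\Gamma)$ over $B\Gamma$, which on fibers is $K(\Pi,2)\to K(\Lambda,2)$. Recall that
\[
\Map(K(\Pi,2),K(\Lambda,2))\simeq\mathrm{Hom}(\Pi,\Lambda)\times K(\Lambda,2)
\]
for all abelian groups $\Pi$ and $\Lambda$. So both fibrations are canonically torsors, and the map between them is affine. Its fiber $H$ over the zero section is then a $\Gamma$-equivariant torsor under $BM$, on which $D$ acts through $B\Lambda\to BM$. Let $\tau\in H^2(\Gamma;M)$ be its class.

\begin{definition}\label{def:twisted}
Through $M\to\Pic(Y_a^\vee)$, the class $\tau$ defines a $\Gm$-2-gerbe on $(Y_a^\vee\times U)/\Gamma$, trivialized on $Y_a^\vee\times U$. The 2-category of \bit{$\tau$-twisted coherent sheaves of categories} is formed by twisting the geometric action of $\Gamma$ by the corresponding invertible module:
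\[
\IC_\tau\big((Y_a^\vee\times U)/\Gamma\big):=\Big(\IC(Y_a^\vee\times U)\otimes_{\St[BM]}\St[H]\Big)^{h\Gamma}.
\]
\end{definition}

\begin{theorem}\label{thm:reductive}
There is an equivalence $\PS(N/G)\simeq\IC_\tau\big((Y_a^\vee\times U)/\Gamma\big)$.
\end{theorem}

\begin{proof}
By (A2), we may use limits and colimits over spaces interchangeably. The local system $\Sph_n$ on $BG$ is pulled back from $B_2$, because $B(D\rtimes S_n)$ is 2-truncated. We first replace $BG$ by
\[
B':=B_2\times_{B\Gamma}(B^2\fu)_{h\Gamma}.
\]
If $G^0$ is a torus, then $BG=B'$. Otherwise $\kk$ contains $\QQ$. The ring $H^*(BG^0;\QQ)$ is polynomial, with indecomposables dual to $\pi_*(BG^0)\otimes\QQ$. A $\Gamma$-equivariant choice of generators gives a map $BG\to B'$ over $B_2$ which is an isomorphism on rational homotopy groups in degrees at least $3$. Since $\pi_3BG=0$, its fiber $F$ is 2-connected, with torsion homotopy groups. Hence $\lin{\Omega F}=\Perf(C_*(\Omega^2F;\kk))=\Perf(\kk)$, and $\St[F]\simeq\St$ by (A5). So the colimits of $\Sph_n$ over $BG$ and over $B'$ agree.

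We compute the colimit over $B'$ along the fibers of $B'\to B\Gamma$. The local system is constant along the factor $B^2\fu$, which by (A5) contributes
\[
\St[B^2\fu]\simeq\Mod_{\Perf(C_*(\fu;\kk))}(\St)\simeq\Mod_{\Perf(U)}(\St).
\]
By Lemma \ref{lem:gauge} and Proposition \ref{prop:spectral}, the fiber of $B_2\to B\Gamma$ contributes
\begin{align*}
\Sph_n\otimes_{\St[D]}\St[H]&\simeq\big(\Sph_n\otimes_{\St[D]}\St[BM]\big)\otimes_{\St[BM]}\St[H]\\
&\simeq\IC(Y_a^\vee)\otimes_{\St[BM]}\St[H].
\end{align*}
These equivalences are natural in the data, so they are $\Gamma$-equivariant. Taking $\Gamma$-invariants gives the theorem.
\end{proof}

\begin{example}
Let $G$ be either $O_2(\CC)$ or the normalizer of the torus in $SL_2(\CC)$, acting on $\CC^2$ with weights $(1,-1)$. In both cases $M=\ZZ$, and the mirror stack is $\AA^2/(\Gm\times\ZZ/2)$, where $\Gm$ acts by scaling and $\ZZ/2$ exchanges the coordinates. The torsor $H$ is $\CC^\times$, with coordinate $z_1z_2$. The group $\ZZ/2$ acts on it trivially in the first case and by $-1$ in the second. So $\tau\in H^2(\ZZ/2;\ZZ)$ vanishes for $O_2(\CC)$ and is nonzero for the normalizer. The two mirrors differ only by the gerbe.
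\end{example}

\appendix
\section{Categorical conventions}\label{app}

We use the following results.

\begin{enumerate}[({A}1)]
\item For a small stable 2-category $\mathsf C$, the presentable 2-category $\Fun(\mathsf C,\St)$ is freely generated by its corepresentable objects, which form $\mathsf C^{\mathsf{op}}$ \cite{Hin}. If $\mathsf C$ has finitely many objects, then functors from $\mathsf C$ to a presentable 2-category are modules over the \bit{matrix algebra} $\bigoplus_{a,b}\mathsf C(a,b)$. The assignment $\cA\mapsto\Mod_\cA(\St)$ is symmetric monoidal and compatible with extension of scalars \cite[\S\S4.8.4--4.8.5]{HA}.

\item For a diagram of presentable 2-categories indexed by a space, the limit and the colimit agree canonically \cite[Theorem F]{GHM}.

\item For the free adjunction $\Adj$, the map $\Map(\Adj,\sX)\to\Map([1],\sX)$ is the inclusion of the components of left adjoints \cite[Theorem 4.4.18]{RV}. The 1-morphisms of $\Adj$ are the alternating words in $L$ and $R$. The endomorphism categories of the source and the target of $L$ are $\mathbf\Delta_+$ and $\mathbf\Delta_+^{\mathsf{op}}$.

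\item There is a monoidal equivalence $\lin{\mathbf\Delta_+}\simeq\Fil^+$ which carries the fiber of the unit of the universal algebra, with its map to $1$, to $x:t\to1$ \cite[Theorem E]{GHM}.

\item For a connected pointed space $H$ we have $\St[H]\simeq\Mod_{\lin{\Omega H}}(\St)$ and $\lin H\simeq\Perf(C_*(\Omega H;\kk))$. These equivalences are symmetric monoidal when $H$ is an $\EE_\infty$-group. This is the recognition principle for module categories \cite[\S4.8.5]{HA}.

\item Over a commutative ring, an invertible compactly generated linear stable category is \'etale locally trivial. The sheaf of automorphisms of the trivial one has homotopy sheaves $\pi_0=\ZZ$ and $\pi_1=\Gm$, and no others \cite{Toe}.

\item If $G$ and $K$ are compact Lie groups and $K^0$ is a torus, then every map $BG\to BK$ is homotopic to one induced by a homomorphism \cite{Rez}.
\end{enumerate}

\end{document}
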